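\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cb}[2]{[\![#1,#2]\!]}

\title{Change of transversal for Dirac structures via a uniqueness lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\maketitle

\begin{abstract}
Gualtieri, Matviichuk and Scott showed that the $L_\infty$ algebra governing deformations of a Dirac structure is independent of the auxiliary transversal, up to a canonical isomorphism. We give a short and elementary proof. The sections of the Courant algebroid act on the coalgebra underlying the $L_\infty$ algebra, and an induction on degree shows that the $L_\infty$ structure is the only coderivation whose derived bracket is the Courant bracket. The explicit map of Gualtieri, Matviichuk and Scott intertwines the actions defined by two transversals, and so it must intertwine the $L_\infty$ structures. The argument applies to any Courant algebroid, and none of the subbundles has to be involutive.
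\end{abstract}

\section{Introduction}

To write down an equation for the deformations of a Dirac structure $M$, one first chooses a Lagrangian complement $L$. When $L$ is involutive, the equation is the Maurer-Cartan equation of the differential graded Lie algebra (DGLA) $(\Omega_M[1],d_M,[\cdot,\cdot]_L)$ found by Liu, Weinstein and Xu \cite{LWX}. For a general $L$ a ternary bracket appears and the DGLA becomes an $L_\infty$ algebra \cite{Roy1,KeWa,FrZa}. If $M$ also fails to be involutive, this $L_\infty$ algebra is curved.

The brackets vary with $L$, but Gualtieri, Matviichuk and Scott proved that their isomorphism class does not \cite[Theorem 3.7, Corollary 3.8]{GMS}. The purpose of this paper is to give a simpler proof of their theorem, which we state for an arbitrary Courant algebroid.

\begin{theorem*}
Let $M$ be an almost Dirac structure in a Courant algebroid, let $L$ and $L'$ be almost Dirac structures transverse to $M$, and write $L'$ as the graph over $L$ of $\eps\in\Gamma(\wedge^2M)$. Let $R_\eps$ be the coderivation of $S(\Omega_M[2])$ defined by
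\begin{equation}\label{eq:R}
R_\eps(\alpha,\beta)=\iota_\eps(\alpha\wedge\beta)-\iota_\eps\alpha\wedge\beta-\alpha\wedge\iota_\eps\beta .
\end{equation}
Then $e^{R_\eps}$ is an isomorphism from the curved $L_\infty$ algebra of $(M,L')$ to that of $(M,L)$. In particular, if $M$, $L$ and $L'$ are Dirac structures, the DGLAs $(\Omega_M[1],d_M,[\cdot,\cdot]_{L'})$ and $(\Omega_M[1],d_M,[\cdot,\cdot]_L)$ are canonically $L_\infty$-isomorphic.
\end{theorem*}

We know of two earlier proofs. The one in \cite{GMS} is for exact Courant algebroids. It realizes the brackets on the spinor module by a $BV_\infty$ formalism, and reduces the theorem to a formula for the commutator of $R_\eps$ with the resulting coderivations, whose verification is left to the reader. The second is due to Tortorella \cite{Tor}, and covers general Courant and Courant-Jacobi algebroids. For Courant algebroids it combines Roytenberg's graded symplectic manifold \cite{Roy}, Voronov's higher derived brackets \cite{Vor}, and the Cattaneo-Sch\"atz theorem on their gauge equivalences \cite{CaSch}. Both proofs work in an auxiliary model and follow the brackets as the transversal moves.

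Our proof needs no auxiliary model, and it never computes how the brackets change or how they commute with $R_\eps$. In their place it uses a uniqueness statement, Lemma~\ref{lem:rigid}, proved by a short induction. The only inputs are the Courant axioms, the classical definition of the brackets, and the description of coderivations by their components. The same lemma yields the $L_\infty$ relations themselves, and characterizes $e^{R_\eps}$ by a property which makes the word ``canonical'' precise.

Several ingredients are borrowed. The map $e^{R_\eps}$ is that of \cite{GMS}, and was introduced for Poisson manifolds by Fiorenza and Manetti \cite{FM12}. The description of the Courant bracket as a derived bracket is standard \cite{Roy,KS04}, and it is known that the $L_\infty$ brackets encode the whole Courant structure; see Antunes and Nunes da Costa \cite{AN}. Lemma~\ref{lem:rigid} is a transitivity property in the sense of graded Lie superalgebras \cite{Kac}. It is analogous to the fact that an element of positive degree in Roytenberg's Poisson algebra is determined by its brackets with sections \cite{Roy,KeWa2}. Our contribution is to observe that this property holds among \emph{all} coderivations, and that the theorem follows from it.

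Section~\ref{sec:notation} fixes conventions and explains the idea. Section~\ref{sec:proof} contains the proof, followed by a check that our brackets are those of \cite{GMS}. In Section~\ref{sec:MC} we recover the formula for the action on Maurer-Cartan elements, and Section~\ref{sec:examples} gives two examples.

\section{Notation and Motivation}\label{sec:notation}

\subsection{Transverse pairs and their brackets}

\begin{definition}
A \textbf{Courant algebroid} over a manifold $X$ is a vector bundle $E$ with a nondegenerate symmetric pairing, a bundle map $a:E\to TX$, and a bilinear bracket on $\Gamma(E)$, such that $N(s_1,s_2,s_3):=\langle\cb{s_1}{s_2},s_3\rangle$ satisfies
\begin{equation}\label{eq:axioms}
\begin{aligned}
N(s_1,s_2,s_3)+N(s_1,s_3,s_2)&=a(s_1)\langle s_2,s_3\rangle,\\
N(s_1,s_2,s_3)+N(s_2,s_1,s_3)&=a(s_3)\langle s_1,s_2\rangle,
\end{aligned}
\end{equation}
and each $\cb{s}{\cdot}$ is a derivation of the bracket. An \textbf{almost Dirac structure} is a subbundle $M=M^\perp$. It is a \textbf{Dirac structure} if its sections are closed under the bracket.
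\end{definition}

We assume that $E$ has positive rank. Scalars may be real or complex throughout.

Fix almost Dirac structures with $E=M\oplus L$. We put $\Omega_M=\Gamma(\wedge M^*)$ and identify $x\in L$ with $\langle x,\cdot\rangle\in M^*$. The letters $u,v,w$ always denote sections of $M$, the letters $x,y,z$ denote elements of $\Gamma(L)=\Omega^1_M$, and $f$ is a function.

Projecting the Courant bracket to $M$ and to $L$ gives skew brackets which obey the Leibniz rule. The first defines a derivation $d_M$ of $\Omega_M$ by the Cartan formula. The second extends to the Schouten bracket $[\cdot,\cdot]_L$ on $\Omega_M$, with $[x,f]_L=a(x)f$. The restrictions $N_M$ and $N_L$ of $N$ are skew tensors, which vanish when $M$, respectively $L$, is involutive.

\begin{definition}\label{def:brackets}
Let $V=\Omega_M[2]$, so that a $p$-form has degree $p-2$. The \textbf{brackets of the pair} $(M,L)$ are the graded symmetric operations of degree $1$ on $V$ given by
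\[
m_0=-N_M,\qquad m_1=d_M,\qquad m_2(\alpha,\beta)=(-1)^{p-1}[\alpha,\beta]_L\quad(\alpha\in\Omega^p_M),
\]
together with the extension $m_3$ of $N_L$ as a $C^\infty(X)$-linear derivation in each entry.
\end{definition}

For a pair of Dirac structures this is the DGLA $(\Omega_M[1],d_M,[\cdot,\cdot]_L)$, written in symmetric form. We shall use only that the brackets are derivations in each entry, and that
\begin{equation}\label{eq:values}
\begin{aligned}
m_3(x,y,z)&=N(x,y,z),&\iota_u m_2(x,y)&=N(x,y,u),\\
-\iota_v\iota_u m_1(x)&=N(x,u,v),&\qquad-\iota_w\iota_v\iota_u m_0&=N(u,v,w),
\end{aligned}
\end{equation}
\begin{equation}\label{eq:anchor}
m_2(x,f)=a(x)f,\qquad \iota_u m_1(f)=a(u)f.
\end{equation}
The formula for $m_1(x)$ is the Cartan formula $d_Mx(u,v)=a(u)\langle x,v\rangle-a(v)\langle x,u\rangle-N(u,v,x)$, rewritten by means of \eqref{eq:axioms}. The others restate the definition.

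\begin{remark}
Some authors use $(-1)^{k-1}m_k$ in place of $m_k$ \cite[\S3.3]{SZ}, or rescale the pairing by a constant. Either change transports the brackets by a scalar multiple of the identity of $V$, and does not affect the isomorphism class.
\end{remark}

\subsection{The idea of the proof}

For the standard Courant algebroid $TX\oplus T^*X$, one recovers the bracket from the de Rham differential as $[[d,s_1],s_2]$, where sections act on forms by contraction and wedge product. We do the same with the symmetric coalgebra $S(V)$ in place of the forms: $M$ acts by contraction, $L$ acts by the symmetric product, and the role of $d$ is played by the whole $L_\infty$ structure. The resulting identity determines the $L_\infty$ structure, and involves $L$ only through the action. To compare two transversals it is therefore enough to compare two actions of $\Gamma(E)$, and these differ by a single contraction.

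\subsection{Coderivations and $L_\infty$ morphisms}

A coderivation $D$ of $S(V)=\bigoplus_{k\ge0}S^kV$ is equivalent to an arbitrary sequence of \textbf{components} $D_k:S^kV\to V$, $k\geq0$, obtained by composing $D$ with the projection to $V$. Coderivations are closed under the graded commutator and under conjugation by coalgebra automorphisms. If $R$ has degree $0$ and its only component is $R_2$, then $R$ is locally nilpotent and $e^R$ is a coalgebra automorphism.

\begin{definition}
A \textbf{curved $L_\infty$ structure} on $\Omega_M[1]$ is a coderivation $Q$ of $S(V)$ of degree $1$ with $Q^2=0$. An \textbf{$L_\infty$-isomorphism} from $Q'$ to $Q$ is a coalgebra automorphism $F$ with $FQ'=QF$. We write $Q_L$ for the coderivation with components $m_0,m_1,m_2,m_3$.
\end{definition}

We call $D$ a \textbf{multiderivation} if $D_k(\sigma,\cdot)$ is a graded derivation of the algebra $\Omega_M$ for all $k\ge1$ and all homogeneous $\sigma\in S^{k-1}V$. For instance, $Q_L$ is a multiderivation. As $\Omega_M$ is generated by functions and $1$-forms, a component $D_k$ of a multiderivation vanishes if it vanishes on these.

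Two kinds of coderivations will be important. For $\alpha\in V$, let $\lambda_\alpha$ be the operator $\sigma\mapsto\alpha\odot\sigma$; its only component is the constant $\alpha$. For $u\in\Gamma(M)$, let $\iota_u$ denote also the extension of contraction to a derivation of $S(V)$; its only component is linear. Projecting the commutators to $V$ gives, for any coderivation $D$ and $\sigma\in S^kV$,
\begin{align}
[D,\lambda_\alpha]_k(\sigma)&=D_{k+1}(\alpha\odot\sigma),\label{eq:lambda}\\
[D,\iota_u]_k(\sigma)&=D_k(\iota_u\sigma)-(-1)^{|D|}\iota_uD_k(\sigma).\label{eq:iota}
\end{align}
In particular $[\iota_u,\lambda_\alpha]=\lambda_{\iota_u\alpha}$ and $[\lambda_\alpha,\lambda_\beta]=[\iota_u,\iota_v]=0$.

\section{The $L_\infty$ structures and their comparison}\label{sec:proof}

\subsection{Action of sections on the symmetric coalgebra}

To a section $s=u+x$ of $E=M\oplus L$ we associate the coderivation of degree $-1$
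\[
\wh s=\iota_u+\lambda_x .
\]
These operators satisfy
\begin{equation}\label{eq:heis}
[\wh s_1,\wh s_2]=\lambda_{\langle s_1,s_2\rangle},\qquad[\lambda_f,\wh s\,]=0 .
\end{equation}

\begin{lemma}\label{lem:rigid}
A coderivation $D$ of degree at least $-1$ which graded commutes with every $\wh s$ is zero.
\end{lemma}

\begin{proof}
By hypothesis $D$ commutes with all $\iota_u$ and $\lambda_x$. Since $M$ is a summand of a trivial bundle, every function is a finite sum of functions $\iota_ux$, so $D$ commutes with all $\lambda_f$ too. By \eqref{eq:lambda}, $D_k(\alpha_1,\dots,\alpha_k)$ vanishes whenever one of the $\alpha_i$ is a function or a $1$-form.

In the remaining case each $\alpha_i$ has degree at least $0$ in $V$. Then $D_k(\alpha_1,\dots,\alpha_k)$ has degree at least $-1$, so it is a form of positive degree. By \eqref{eq:iota},
\[
\iota_uD_k(\alpha_1,\dots,\alpha_k)=\sum_i\pm D_k(\alpha_1,\dots,\iota_u\alpha_i,\dots,\alpha_k).
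\]
The right side vanishes by induction on the total degree of the arguments (for $k=0$ the sum is empty). A form of positive degree killed by every $\iota_u$ is zero.
\end{proof}

\subsection{Characterization of the $L_\infty$ structure}

\begin{theorem}\label{thm:char}
$Q_L$ is the unique coderivation $Q$ of degree $1$ such that
\begin{equation}\label{eq:derived}
[[Q,\wh s_1],\wh s_2]=\wh{\cb{s_1}{s_2}}\qquad\text{for all }s_1,s_2\in\Gamma(E).
\end{equation}
\end{theorem}

\begin{proof}
If $D$ is the difference of two solutions, Lemma~\ref{lem:rigid} gives first $[D,\wh s_1]=0$ and then $D=0$. It remains to show that $Q=Q_L$ is a solution.

If $D$ is a multiderivation, so is $[D,\wh s\,]$. For $\lambda_x$ this is clear from \eqref{eq:lambda}, and for $\iota_u$ equation \eqref{eq:iota} reads
\[
[D,\iota_u]_k(\sigma,\cdot)=D_k(\iota_u\sigma,\cdot)+(-1)^{|\sigma|}[D_k(\sigma,\cdot),\iota_u],
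\]
a sum of derivations. Thus $[[[Q,\wh s_1],\wh s_2],\wh s_3]$ is a multiderivation of degree $-2$. Its components with $k\ge1$ send functions and $1$-forms to degrees below $-2$, where $V$ is zero. Hence
\[
[[[Q,\wh s_1],\wh s_2],\wh s_3]=\lambda_{\wt N(s_1,s_2,s_3)}
\]
for some function $\wt N(s_1,s_2,s_3)$. We claim that $\wt N=N$.

The Jacobi identity for commutators, together with \eqref{eq:heis}, gives
\begin{align*}
\wt N(s_1,s_2,s_3)+\wt N(s_1,s_3,s_2)&=[[Q,\wh s_1],\lambda_{\langle s_2,s_3\rangle}]_0,\\
\wt N(s_1,s_2,s_3)+\wt N(s_2,s_1,s_3)&=[[Q,\lambda_{\langle s_1,s_2\rangle}],\wh s_3]_0=[[Q,\wh s_3],\lambda_{\langle s_1,s_2\rangle}]_0 .
\end{align*}
For $s=u+x$ we have $[[Q,\wh s\,],\lambda_f]_0=\iota_um_1(f)+m_2(x,f)=a(s)f$ by \eqref{eq:anchor}. So $\wt N$ satisfies \eqref{eq:axioms}, and $\wt N-N$ is totally skew. It therefore suffices to compare $\wt N$ and $N$ on the triples $(x,y,z)$, $(x,y,u)$, $(x,u,v)$ and $(u,v,w)$. By \eqref{eq:lambda} and \eqref{eq:iota}, the values of $\wt N$ on these are the four left sides of \eqref{eq:values}. This proves the claim.

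By the claim and \eqref{eq:heis}, the two sides of \eqref{eq:derived} have the same commutator with every $\wh s_3$. They have degree $-1$, so they are equal by Lemma~\ref{lem:rigid}.
\end{proof}

The following known fact is not needed to compare transversals, but it now follows from the usual derived bracket calculation \cite{KS04}.

\begin{corollary}
$Q_L^2=0$, so that $Q_L$ is a curved $L_\infty$ structure.
\end{corollary}

\begin{proof}
Apply $[Q_L,\cdot]$ to \eqref{eq:derived} and take the commutator with $\wh s_3$. Using \eqref{eq:derived} again, we find $[[[Q_L^2,\wh s_1],\wh s_2],\wh s_3]=\wh J$, where
\[
J=\cb{\cb{s_1}{s_2}}{s_3}-\cb{s_1}{\cb{s_2}{s_3}}+\cb{s_2}{\cb{s_1}{s_3}}=0 .
\]
Three applications of Lemma~\ref{lem:rigid} show that the coderivation $Q_L^2=\frac12[Q_L,Q_L]$ vanishes.
\end{proof}

\subsection{Construction of the $L_\infty$ morphism}

A section $\eps$ of $\wedge^2M$ defines an operator $\iota_\eps$ on $\Omega_M$ and a skew map $\eps:L\to M$. For $\eps=u\wedge v$ these are $\iota_\eps=\iota_u\iota_v$ and $\eps(x)=\langle x,v\rangle u-\langle x,u\rangle v$, so that
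\begin{equation}\label{eq:eps}
\iota_\eps(x\wedge\beta)-x\wedge\iota_\eps\beta=\iota_{\eps(x)}\beta .
\end{equation}
Any almost Dirac structure $L'$ transverse to $M$ is $\{x+\eps(x)\mid x\in L\}$ for a unique $\eps$. We write $\wh s\,'$ for the action of $s$ defined by $L'$. The coderivation $R_\eps$ of \eqref{eq:R} has degree $0$. It equals $[\iota_\eps,\mu]$, where $\iota_\eps$ and $\mu$ are the coderivations given by contraction with $\eps$ and by the wedge product.

\begin{lemma}\label{lem:intertwine}
For every $s\in\Gamma(E)$ we have $e^{R_\eps}\,\wh s\,'=\wh s\;e^{R_\eps}$.
\end{lemma}

\begin{proof}
The operator $\iota_u$ commutes with $\iota_\eps$, and with $\mu$ by the Leibniz rule, so it commutes with $R_\eps$. By \eqref{eq:lambda} and \eqref{eq:eps} we have $[R_\eps,\lambda_x]=\iota_{\eps(x)}$, which again commutes with $R_\eps$. Therefore
\begin{equation}\label{eq:conj}
e^{R_\eps}\iota_u=\iota_ue^{R_\eps},\qquad e^{R_\eps}\lambda_x=(\lambda_x+\iota_{\eps(x)})e^{R_\eps}.
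\end{equation}
Now write $s=u+(x+\eps(x))$. The sections $x+\eps(x)$ and $x$ define the same $1$-form on $M$, so $\wh s\,'=\iota_u+\lambda_x$, whereas $\wh s=\iota_u+\lambda_x+\iota_{\eps(x)}$.
\end{proof}

\begin{theorem}\label{thm:main}
The map $e^{R_\eps}$ is an $L_\infty$-isomorphism from $Q_{L'}$ to $Q_L$; that is,
\[
Q_{L'}=e^{-R_\eps}\,Q_L\,e^{R_\eps}.
\]
\end{theorem}

\begin{proof}
Conjugate \eqref{eq:derived} by $e^{R_\eps}$. By Lemma~\ref{lem:intertwine}, the coderivation $e^{-R_\eps}Q_Le^{R_\eps}$ satisfies \eqref{eq:derived} for the action defined by $L'$. By Theorem~\ref{thm:char}, applied to $L'$, it is $Q_{L'}$.
\end{proof}

This completes the proof of the theorem stated in the Introduction. The isomorphism involves no choices, and it can also be singled out without a formula.

\begin{corollary}
The map $e^{R_\eps}$ is the only coalgebra automorphism $F$ with $F\,\wh s\,'=\wh s\,F$ for all $s$. Consequently, for three transversals, the composite of the isomorphisms $Q_{L''}\to Q_{L'}\to Q_L$ is the isomorphism $Q_{L''}\to Q_L$.
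\end{corollary}

\begin{proof}
The automorphism $G=Fe^{-R_\eps}$ commutes with every $\wh s$. The coderivation $K(\alpha)=G\lambda_\alpha G^{-1}-\lambda_\alpha$ therefore vanishes for functions and $1$-forms, commutes with every $\lambda_x$, and satisfies $[\iota_u,K(\alpha)]=K(\iota_u\alpha)$. By Lemma~\ref{lem:rigid} and induction on the degree, $K(\alpha)=0$ for all $\alpha$. Thus $G$ commutes with every $\lambda_\alpha$. Since $G(1)=1$, it is the identity.
\end{proof}

\subsection{Comparison with the spinor brackets}

In \cite{GMS} the brackets are defined using spinors. We check here that they agree with Definition~\ref{def:brackets}, so that Theorem~\ref{thm:main} contains the result proved there. This plays no part in the proof above.

Let $E=\TT X=TX\oplus T^*X$, with bracket twisted by a closed $3$-form $H$ and with the pairing normalized by $\langle Y+\xi,Z+\eta\rangle=\xi(Z)+\eta(Y)$. Sections act on differential forms by $(Y+\xi)\cdot\rho=\iota_Y\rho+\xi\wedge\rho$. With $d_H=d+H\wedge$, one has the operator identities \cite{KS04}
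\[
[s_1,s_2]=\langle s_1,s_2\rangle,\qquad[[d_H,s_1],s_2]=\cb{s_1}{s_2},\qquad[[d_H,s],f]=a(s)f .
\]
In \cite{GMS} the differential forms are graded so that $L$ acts with degree $1$ and $M$ with degree $-1$. The $k$-th bracket is the element of $\Omega_M=\Gamma(\wedge L)$ which acts as $[\dots[d_{3-2k},\alpha_1],\dots,\alpha_k]$, where $d_j$ is the part of $d_H$ of degree $j$.

These brackets are graded symmetric, and as commutators they are derivations in the last entry. So we need only check \eqref{eq:values} and \eqref{eq:anchor}, the other values on functions and $1$-forms being zero for degree reasons. If $k$ of the sections $s_1,s_2,s_3$ lie in $L$ and the rest lie in $M$, then only $d_{3-2k}$ contributes to the degree zero operator $[[[d_H,s_1],s_2],s_3]=N(s_1,s_2,s_3)$. Since $[\beta,u]=-(-1)^p\iota_u\beta$ for $\beta\in\Omega_M^p$, this gives \eqref{eq:values}. In the same way, $[[d_H,s],f]=a(s)f$ gives \eqref{eq:anchor}.

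\begin{remark}
Write $L_\infty(\Delta)$ for the coderivation obtained in this way from an operator $\Delta$. The Clifford action of $e^\eps$ fixes the forms annihilated by $M$, and conjugates $x$ to $x+\eps(x)$. It thus carries the grading and the action of $\Omega_M$ defined by $L$ to those defined by $L'$, whence $L_\infty(e^{-\eps}d_He^\eps)=Q_{L'}$. Theorem~\ref{thm:main} then reads $L_\infty(e^{-\eps}d_He^\eps)=e^{-R_\eps}L_\infty(d_H)e^{R_\eps}$, which is the identity of \cite[Theorem 3.7]{GMS}.
\end{remark}

\section{Action on Maurer-Cartan elements}\label{sec:MC}

Let $f_n:S^nV\to V$ be the components of $e^{R_\eps}$. The induced map on Maurer-Cartan elements is $\omega\mapsto\sum_{n\ge1}\frac1{n!}f_n(\omega^{\odot n})$. This series was computed in \cite[Theorem 4.2]{GMS}, and it can be read off from \eqref{eq:conj} without expanding the exponential. We regard a $2$-form $\omega$ as the map $M\to L$ given by $\omega(u)=\iota_u\omega$.

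\begin{theorem}
For $\omega\in\Omega^2_M$ and $n\ge1$ we have $\frac1{n!}f_n(\omega^{\odot n})=\omega(\eps\omega)^{n-1}$. Hence the series converges to $\omega(1-\eps\omega)^{-1}$ wherever the spectral radius of $\eps\omega$ is less than $1$.
\end{theorem}

\begin{proof}
Let $t$ be a formal variable, and take exponentials with respect to $\odot$. Since $e^{R_\eps}$ is a coalgebra morphism, $e^{R_\eps}\exp(t\omega)=\exp(B)$ with $B=\sum_{n\ge1}\frac{t^n}{n!}f_n(\omega^{\odot n})$. Applying $e^{R_\eps}$ to the identity $\iota_u\exp(t\omega)=t\lambda_{\omega(u)}\exp(t\omega)$, we obtain from \eqref{eq:conj}
\[
\iota_u\exp(B)=t\,(\lambda_{\omega(u)}+\iota_{\eps\omega(u)})\exp(B).
\]
Projection to $V$ gives $B=t\omega+tB\eps\omega$, and the result follows by comparing powers of $t$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Bivector fields}

In $\TT X$ with $H=0$, take $M=TX$ and $L=T^*X$. The only nonzero bracket of this pair is the de Rham differential $d$. If $L'$ is the graph of a bivector field $\pi$, Theorem~\ref{thm:main} gives $Q_{L'}=e^{-R_\pi}\,d\,e^{R_\pi}$. For Poisson $\pi$ this is the formality of the Koszul DGLA \cite{ShTa08,FM12}, and for arbitrary $\pi$ it is the formality statement of \cite[\S5.2]{GMS}.

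\subsection{Quadratic Lie algebras}

A Courant algebroid over a point is a quadratic Lie algebra. Since we did not assume exactness, Theorem~\ref{thm:main} applies to it directly. For instance, take $E=\mathfrak g\ltimes\mathfrak g^*$, $M=\mathfrak g$ and $L=\mathfrak g^*$, so that $Q_L$ is the Chevalley-Eilenberg differential. If $L'$ is the graph of a triangular $r$-matrix, then $Q_{L'}$ is the DGLA of the corresponding Lie bialgebra, and $e^{R_r}$ identifies it with an abelian DGLA, as observed in \cite[\S5.5]{GMS}.

\end{document}
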